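\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_\beta}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\jb}[1]{\langle #1\rangle}

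\begin{document}

\title{A short proof of the kinetic limit\\ for the Rayleigh gas with annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a point particle moving through an ideal gas of hard spheres of radius $\eps$, each of which either scatters it elastically or annihilates it. Nota, Winter and Lods showed that, in the Boltzmann-Grad limit, the distribution of the particle converges to the solution of a linear Boltzmann equation with annihilation, and they estimated the error. We give a short proof of their theorem, which also improves the error bound to $C\eps t$ for all times $t$. Time reversal reduces recollisions to interferences, and interferences are controlled by one integration over the velocity of the incoming obstacle.
\end{abstract}

\tableofcontents

\section{Introduction}

We study a tagged point particle in $\R^3$ surrounded by hard spheres of radius $\eps$. The spheres have density $\mu\eps^{-2}$ and Maxwellian velocities, and they do not see each other. A fraction $\alpha\in[0,1]$ of them annihilate the tagged particle on contact, and the others collide with it elastically. As $\eps\to0$, the density of the tagged particle is governed by
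\begin{equation}\label{eq:boltz}
\partial_t f+v\cdot\nabla_x f+\mu\alpha\lambda(v)f=\mu(1-\alpha)Q(\M,f).
\end{equation}
Here $\M(v)=(\beta/2\pi)^{3/2}e^{-\beta|v|^2/2}$ and $Q(\M,f)=\LL^+f-\lambda f$, with
\begin{align}
\LL^+f(v)&=\int_{\R^3}\int_{\Sph}[(v-w)\cdot n]_+\,\M(w')f(v')\ud n\ud w,\\
\lambda(v)&=\int_{\R^3}\int_{\Sph}[(v-w)\cdot n]_+\,\M(w)\ud n\ud w=\pi\int_{\R^3}|v-w|\,\M(w)\ud w,\label{eq:lambda}\\
v'&=v-((v-w)\cdot n)\,n,\qquad w'=w+((v-w)\cdot n)\,n.\label{eq:rule}
\end{align}

For $\alpha=0$, derivations of \eqref{eq:boltz} go back to \cite{BLLS,S}. Matthies, Stone and Theil \cite{MST} treated non-equilibrium backgrounds on the torus by means of collision histories. Matthies and Syntaka \cite{MS} made that approach quantitative, with errors of order $\eps^a$, $a<11/52$, on algebraically long times. The model with annihilation is due to Nota, Winter and Lods \cite{NWL}. Their main theorem gives convergence in $L^1$, with an error bound that is polynomial in $t$ and, at fixed $t$, of order $\eps^a$ for any $a<1/9$. Most of their work goes into bounding recollisions and interferences. They do this for each pair of collisions, after a velocity cutoff, distinguishing cases according to distances and relative speeds.

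Here we prove the theorem of \cite{NWL}, with the stronger bound $C\eps t$, by an argument that needs no cutoff, no sum over pairs of collisions and no case distinction. The reduction to recollisions and interferences (Section~\ref{s:comparison}) is Gallavotti's argument \cite{G}, which is also the starting point of \cite{NWL}, as is the use of the invariance of the Maxwellian. The simplification lies in Section~\ref{s:pathologies}. An interference means that an obstacle, followed backwards from its collision, meets the earlier path of the tagged particle. We freeze that path and integrate over the velocity of the obstacle. To be near the particle a time $\tau$ earlier, the obstacle must have its velocity in a ball of radius $2\eps/\tau$, whatever the path is. Moreover the particle must have been deflected in between, which has probability $O(\tau)$. The rate of interferences is therefore bounded by a multiple of
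\[
\frac1\eps\int_0^\infty\tau\,\min\Big(1,\frac\eps\tau\Big)^3\ud\tau=\frac32\,\eps .
\]
Recollisions are the interferences of the time-reversed process.

Closest in spirit is the work of Lutsko and T\'oth on the random Lorentz gas, where the obstacles are at rest. In \cite[Theorem~1]{LT} they couple the mechanical and the Markovian trajectories so that, with high probability, they agree up to times $o(\eps^{-1})$. The ideas of exchanging the two pathologies by time reversal, and of bounding hitting probabilities by occupation times, are found in that work. There the occupation times are controlled by Green's function estimates for the limit process. For moving obstacles, the integration over the velocity makes such estimates unnecessary.

When the background particles also collide with each other, the problem is much harder and the known rates are weaker; see \cite{BGS,F}. Our argument does not apply to that model.

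\section{The model and the main result}

The setting is that of \cite{NWL}. Fix $\eps,\mu,\beta>0$ and $\alpha\in[0,1]$. The tagged particle lives in $\X=(\R^3\times\R^3)\cup\{\A\}$, where $\A$ is the annihilated state, and $\X$ carries the measure $\mathrm{d}m=\mathrm{d}x\ud v+\delta_\A$. An obstacle is a triple $q=(c,w,z)$ made of its initial centre, its initial velocity and a mark $z\in\{0,1\}$. It is annihilating if $z=0$ and elastic if $z=1$. We write $b_\alpha=\alpha\delta_0+(1-\alpha)\delta_1$ and $\jb v=1+|v|$. The letter $C$ denotes constants that depend only on $\beta$.

\begin{assumption}\label{ass}
The initial datum $f_0$ is a probability density on $\X$ with $f_0(\A)=0$ and
\[
K:=\int_{\R^3}\|f_0(x,\cdot)/\M\|_{L^\infty(\R^3)}\ud x<\infty .
\]
\end{assumption}

\begin{definition}[Initial state]
The initial position and velocity $(x_0,v_0)$ of the tagged particle have density $f_0$. Given $(x_0,v_0)=(x,v)$, the obstacles form a Poisson process $\eta$ on $\Lambda_x=\{(c,w,z):|c-x|>\eps\}$ with intensity
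\[
\nu_\eps(\mathrm{d}q)=\mu\eps^{-2}\ud c\;\M(w)\ud w\;b_\alpha(\mathrm{d}z).
\]
\end{definition}

\begin{definition}[Dynamics]
All particles move freely until the tagged particle, at position $x$ with velocity $v$, touches an obstacle with centre $x+\eps n$, $n\in\Sph$, and velocity $w$. If the obstacle is elastic, $(v,w)$ is replaced by $(v',w')$ as in \eqref{eq:rule}. If it is annihilating, the tagged particle goes to $\A$ and stays there. The state at time $t$ of the tagged particle started from $(x,v)$ is denoted by $T^t_\eta(x,v)\in\X$.
\end{definition}

Let $f_\eps(t)$ be the density, with respect to $m$, of the law of $T_\eta^t(x_0,v_0)$.

\begin{remark}
It is part of the setting of \cite[Section~2]{NWL} that the dynamics is almost surely well defined and that $f_\eps\in C([0,T];L^1(\X))$. These facts serve only to state the theorem. The proof bounds the total variation distance between two laws, and it follows the dynamics only on configurations for which the motion is constructed explicitly.
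\end{remark}

As in \cite{NWL}, the solution $f$ of \eqref{eq:boltz} with datum $f_0$ is the mild solution given by the Duhamel series \eqref{eq:series} below, extended to $\X$ by $f(t,\A)=1-\|f(t)\|_{L^1(\R^6)}$.

\begin{theorem}\label{th:main}
Let $f_0$ satisfy Assumption~\ref{ass}. Then
\begin{equation}\label{eq:main}
\|f_\eps(t)-f(t)\|_{L^1(\X)}\le CK\mu^2\,\eps\,t\qquad\text{for all }t\ge0 .
\end{equation}
In particular, $f_\eps\to f$ in $C([0,T];L^1(\X))$ as $\eps\to0$, for every $T>0$. Moreover, for $\kappa_0>0$, $r\in(0,\frac13)$ and $\kappa\in(0,\kappa_0)$,
\begin{equation}\label{eq:old}
\|f_\eps(t)-f(t)\|_{L^1(\X)}\le C'\big[\eps^\kappa t+\eps^{r-\kappa_0}(t+t^2)+\eps^{r-2\kappa_0}(t^{5/2}+t^{7/2})\big]\qquad\text{for all }t\ge0,
\end{equation}
with $C'$ depending only on $\beta$, $\mu$ and $K$.
\end{theorem}

\begin{remark}
The last two assertions are the main theorem of \cite{NWL} (Theorem~2.8 of the arXiv version). All the bounds are uniform in $\alpha$, so they include the classical Rayleigh gas, $\alpha=0$.
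\end{remark}

\section{From the particle system to collision histories: comparison of the two laws}\label{s:comparison}

In Section~\ref{ss:series} we write $f$ as an average over collision histories. In Section~\ref{ss:lower} we show that the histories without pathologies give a lower bound for $f_\eps$ as well. This reduces Theorem~\ref{th:main} to one estimate on the limit process, which is proved in Section~\ref{s:pathologies}.

\subsection{Collision histories and the series solution}\label{ss:series}

\begin{definition}
A \emph{history} on $[0,t]$ is a list $\gamma=\big(v_0;(t_k,w_k,n_k,z_k)_{k=1}^N\big)$, with $N\ge0$, $0<t_1<\dots<t_N<t$, $v_0,w_k\in\R^3$, $n_k\in\Sph$ and $z_k\in\{0,1\}$, such that
\[
B_k:=(v_{k-1}-w_k)\cdot n_k>0,\qquad\text{where}\quad v_k:=v_{k-1}-B_kn_k,\quad w_k':=w_k+B_kn_k .
\]
The set of histories is $\Gamma_t$. Given $\gamma$ and a starting point $x$, we set $V(s)=v_k$ if exactly $k$ collision times are $\le s$, and $X(s)=x+\int_0^sV(u)\ud u$. The \emph{final state} $Z(x,\gamma)\in\X$ is $(X(t),V(t))$ if all $z_k=1$, and $\A$ otherwise.
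\end{definition}

The marks do not influence $X$ and $V$: annihilation enters only through $Z$. On the histories with $v_0=v$ we define the measure
\begin{equation}\label{eq:P}
\bP^t_v(\mathrm{d}\gamma)=e^{-\mu\int_0^t\lambda(V(s))\ud s}\prod_{k=1}^N\mu B_k\,\M(w_k)\ud t_k\ud w_k\ud n_k\,b_\alpha(\mathrm{d}z_k),
\end{equation}
and on $\Gamma_t$ we put $\bP^t=\M(v)\ud v\,\bP^t_v$.

These measures describe the following Markov jump process, which we call the Boltzmann process. At velocity $v$, it waits an exponential time of rate $\mu\lambda(v)$, draws $(w,n,z)$ from the law $\lambda(v)^{-1}[(v-w)\cdot n]_+\M(w)\ud w\ud n\,b_\alpha(\mathrm{d}z)$, and jumps to $v'$. Indeed, $\bP_v^t$ is the law of its history when it starts from $v$, restricted to the event of finitely many jumps before $t$. In particular $\bP^t_v$ has mass at most one. We write $\bE$ for the expectation when $v_0$ has density $\M$.

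Let $\gamma^{k-1}\in\Gamma_{t_k}$ be the history before the $k$-th jump. By construction, $(t_k,\gamma^{k-1},w_k,n_k)$ has the law $\mathrm{d}s\,\bP^s(\mathrm{d}\gamma)\,\mu[(V(s)-w)\cdot n]_+\M(w)\ud w\ud n$, restricted to histories $\gamma$ with $k-1$ collisions. Summing over $k$ we get, for every measurable $H\ge0$,
\begin{equation}\label{eq:jump}
\bE\sum_{k:\,t_k<t}H(t_k,\gamma^{k-1},w_k,n_k)=\mu\int_0^t\!\ud s\int\bP^s(\mathrm{d}\gamma)\iint H(s,\gamma,w,n)\,[(V(s)-w)\cdot n]_+\M(w)\ud w\ud n .
\end{equation}

\begin{lemma}[Time reversal]\label{lem:rev}
The map
\[
R\gamma=\big(-v_N;\,(t-t_k,\,-w_k',\,n_k,\,z_k)_{k=N,\dots,1}\big)
\]
is an involution of $\Gamma_t$ that preserves $\bP^t$. Moreover, $\bP^t$ is a probability measure, and under it $V(s)$ has density $\M$ for every $s\in[0,t]$.
\end{lemma}

\begin{proof}
For fixed $n$, the map $(v,w)\mapsto(v',w')$ is an orthogonal involution of $\R^6$ that changes the sign of $(v-w)\cdot n$. So a collision with normal $n_k$ turns $(-v_k,-w_k')$ into $(-v_{k-1},-w_k)$, with the same factor $B_k$. Hence $R\gamma$ is a history, its velocity is $-V(t-s)$ outside the collision times, and $R^2\gamma=\gamma$. Since $\lambda$ is even, the exponential in \eqref{eq:P} is also unchanged. For fixed $n_1,\dots,n_N$, the map $(v_0,w_1,\dots,w_N)\mapsto(-v_N,-w_N',\dots,-w_1')$ is a composition of orthogonal maps of $\R^{3N+3}$, so it preserves $\M(v_0)\ud v_0\prod_k\M(w_k)\ud w_k$. Thus $R$ preserves $\bP^t$.

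It follows that, under $\bP^s$, the velocity $V(s)$ is distributed as $-v_0$, whose density is at most $\M$. By \eqref{eq:jump} with $H=1$, the expected number of jumps before $t$ is at most $\mu t\int\lambda\M\ud v<\infty$. So the process does not explode, each $\bP^s$ has mass one, and the density of $V(s)$ equals $\M$.
\end{proof}

Let $S(t)g(x,v)=e^{-\mu\lambda(v)t}g(x-tv,v)$. On $\R^6$, the Duhamel series of \eqref{eq:boltz} is
\begin{equation}\label{eq:series}
f(t)=\sum_{N\ge0}\mu^N(1-\alpha)^N\int_{0<t_1<\dots<t_N<t}S(t-t_N)\LL^+S(t_N-t_{N-1})\cdots\LL^+S(t_1)f_0\ud t_1\cdots\mathrm{d}t_N .
\end{equation}
The adjoint of $S(t)$ maps $\phi$ to $e^{-\mu\lambda(v)t}\phi(x+tv,v)$. By the change of variables $(v,w,n)\mapsto(v',w',-n)$, the adjoint of $\LL^+$ maps $\phi$ to $\iint\phi(x,v')[(v-w)\cdot n]_+\M(w)\ud w\ud n$. Comparing with \eqref{eq:P}, we see that the $N$-th term of \eqref{eq:series} is the contribution to the law of $Z$ of the histories with $N$ collisions and $z_1=\dots=z_N=1$. By Lemma~\ref{lem:rev}, $\bP_v^t$ has mass one for almost every $v$, so the remaining histories have total mass $f(t,\A)$. Therefore, for every measurable $\phi\ge0$ on $\X$,
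\begin{equation}\label{eq:f}
\int_\X\phi\,f(t)\ud m=\int_{\R^6}f_0(x,v)\int_{\Gamma_t}\phi(Z(x,\gamma))\,\bP^t_v(\mathrm{d}\gamma)\ud x\ud v .
\end{equation}

\subsection{A common lower bound}\label{ss:lower}

To the $k$-th collision of a history we attach the obstacle trajectory
\[
Y_k(s)=X(t_k)+\eps n_k+(s-t_k)\begin{cases}w_k,&s\le t_k,\\ w_k',&s\ge t_k.\end{cases}
\]

\begin{definition}\label{def:path}
A history in $\Gamma_t$ has
\begin{itemize}
\item[i)] an \emph{interference} if $|Y_k(s)-X(s)|\le\eps$ for some $k$ and some $s\in[0,t_k)$;
\item[ii)] a \emph{recollision} if $|Y_k(s)-X(s)|\le\eps$ for some $k$ and some $s\in(t_k,t]$.
\end{itemize}
These sets of histories, which do not depend on $x$, are denoted by $\Int$ and $\Rec$. The histories in $G=\Gamma_t\setminus(\Int\cup\Rec)$ are called \emph{good}.
\end{definition}

We shall use the multivariate Mecke formula \cite[Section~4.2]{LP}: if $\eta$ is a Poisson process with $\sigma$-finite diffuse intensity $\nu$ and $F\ge0$ is measurable, then
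\begin{equation}\label{eq:mecke}
\E\sum_{q_1,\dots,q_N\in\eta\text{ distinct}}F\big(q_1,\dots,q_N,\eta\setminus\{q_1,\dots,q_N\}\big)=\int\E\,F(q_1,\dots,q_N,\eta)\ud\nu^{\otimes N}.
\end{equation}

\begin{proposition}\label{prop:lower}
Fix $(x,v)\in\R^6$ and $t>0$, and let $\E$ be the average over the obstacles given $(x_0,v_0)=(x,v)$. For every measurable $\phi\ge0$ on $\X$,
\[
\E\,\phi\big(T^t_\eta(x,v)\big)\ge\int_G\phi(Z(x,\gamma))\,\bP^t_v(\mathrm{d}\gamma).
\]
\end{proposition}

\begin{proof}
Let $G_N$ be the set of good histories with $v_0=v$ and $N$ collisions. For $\gamma\in G_N$ put
\[
\Phi(\gamma)=(q_1,\dots,q_N),\qquad q_k=(c_k,w_k,z_k),\qquad c_k=Y_k(0)=X(t_k)+\eps n_k-t_kw_k,
\]
and define the tube
\[
\T(\gamma)=\{(c,w,z)\in\Lambda_x:\ |c+sw-X(s)|\le\eps\text{ for some }s\in[0,t]\}.
\]
Since there are no interferences, the $q_k$ are distinct and belong to $\Lambda_x$. We say that $\eta$ \emph{realizes} $\gamma$ if $\eta\cap\T(\gamma)=\{q_1,\dots,q_N\}$.

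Suppose that $\eta$ realizes $\gamma$, and treat all obstacles as elastic for the moment. Let the tagged particle follow $X$, let each $q_k$ follow $Y_k$, and let the other obstacles move freely. The only contacts in $[0,t]$ are then those with $q_k$ at time $t_k$, and they obey \eqref{eq:rule}. By induction on the contacts, this is the motion determined by $(x,v,\eta)$, and $\gamma$ can be read off from it. Hence $\eta$ realizes at most one good history with $v_0=v$. Taking $\eta=\{q_1,\dots,q_N\}$ shows that $\Phi$ is injective on $G_N$. When the marks are taken into account, the motion is the same up to the first $t_k$ with $z_k=0$, so $T_\eta^t(x,v)=Z(x,\gamma)$.

Thus $\phi(T_\eta^t(x,v))$ is at least the sum of $\phi(Z(x,\gamma))$ over the good histories realized by $\eta$. We apply \eqref{eq:mecke}, and use that $\eta$ avoids $\T(\gamma)$ with probability $e^{-\nu_\eps(\T(\gamma))}$. This gives
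\begin{equation}\label{eq:gall}
\E\,\phi\big(T^t_\eta(x,v)\big)\ge\sum_{N\ge0}\int_{\Phi(G_N)}\phi(Z(x,\gamma))\,e^{-\nu_\eps(\T(\gamma))}\ud\nu_\eps^{\otimes N},\qquad\gamma=\Phi^{-1}(q_1,\dots,q_N).
\end{equation}

A ball of radius $\eps$ moved along a segment of length $\ell$ sweeps a volume $\pi\eps^2\ell$ outside its initial position. Applying this to each segment of the polygonal line $s\mapsto X(s)-sw$, and using \eqref{eq:lambda}, we find
\begin{equation}\label{eq:tube}
\nu_\eps(\T(\gamma))\le\mu\eps^{-2}\int_{\R^3}\M(w)\int_0^t\pi\eps^2|V(s)-w|\ud s\ud w=\mu\int_0^t\lambda(V(s))\ud s .
\end{equation}
Next, $q_k$ depends only on the first $k$ collisions, so the Jacobian matrix of $\Phi$ is block triangular. We have $\partial_{t_k}c_k=v_{k-1}-w_k$, while the derivative of $c_k$ in $n_k$ is $\eps$ times the identity on the tangent plane $n_k^\perp$. The $k$-th diagonal block therefore has determinant $\pm\eps^2B_k\ne0$, and in the variables of the history
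\begin{equation}\label{eq:jac}
\mathrm{d}\nu_\eps^{\otimes N}=\prod_{k=1}^N\mu B_k\,\M(w_k)\ud t_k\ud w_k\ud n_k\,b_\alpha(\mathrm{d}z_k).
\end{equation}
Inserting \eqref{eq:tube} and \eqref{eq:jac} into \eqref{eq:gall} and recalling \eqref{eq:P} proves the claim.
\end{proof}

It remains to know that most histories are good. The following bound is proved in Section~\ref{s:pathologies}.

\begin{proposition}\label{prop:error}
For all $\eps,t>0$ we have $\bP^t(\Int\cup\Rec)\le C\mu^2\eps t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $t>0$, and define $\bar f_\eps(t)$ by restricting the inner integral in \eqref{eq:f} to $G$. Then $0\le\bar f_\eps(t)\le f(t)$, and Proposition~\ref{prop:lower} gives $\bar f_\eps(t)\le f_\eps(t)$. Both $f(t)$ and $f_\eps(t)$ have mass one, so each is at $L^1$ distance $1-\|\bar f_\eps(t)\|_{L^1(\X)}$ from $\bar f_\eps(t)$. Since $\int f_0(x,v)\ud x\le K\M(v)$, we obtain
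\begin{equation}\label{eq:final}
\|f_\eps(t)-f(t)\|_{L^1(\X)}\le2\int_{\R^6}f_0(x,v)\,\bP^t_v(\Int\cup\Rec)\ud x\ud v\le2K\,\bP^t(\Int\cup\Rec).
\end{equation}
Proposition~\ref{prop:error} now yields \eqref{eq:main}, and with it the convergence.

For $\eps\le1$, the bound \eqref{eq:old} follows from \eqref{eq:main} because $\eps\le\eps^{r-\kappa_0}$. For $\eps>1$, note that a history without collisions is good. So the right-hand side of \eqref{eq:final} is at most $2K\mu t\int\lambda\M\ud v\le CK\mu\,\eps^\kappa t$.
\end{proof}

\section{Control of recollisions and interferences: proof of Proposition~\ref{prop:error}}\label{s:pathologies}

We need a moment bound for the Boltzmann process and a deterministic bound for a single history. It is convenient to continue each history to negative times by free motion, that is, $V(u)=v_0$ and $X(u)=x+uv_0$ for $u<0$. For $s,\tau>0$, let $J_{s,\tau}$ be the event that some collision time lies in $(s-\tau,s)$.

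\subsection{A two-time moment bound for the Boltzmann process}

\begin{lemma}\label{lem:moment}
For all $s,\tau>0$ we have $\bE\big[\jb{V(s)}\jb{V(s-\tau)}\one_{J_{s,\tau}}\big]\le C\mu\tau$.
\end{lemma}

\begin{proof}
Write $J=J_{s,\tau}$ and $u=\max(s-\tau,0)$, so that $V(s-\tau)=V(u)$. By Lemma~\ref{lem:rev}, $V(u)$ and $V(s)$ both have density $\M$, and they coincide almost surely outside $J$. Together with the Markov property at time $u$, this gives
\[
\bE\big[\jb{V(s)}^2\one_J\big]=\bE\big[\jb{V(u)}^2\one_J\big]=\int_{\R^3}\jb v^2\big(1-e^{-\mu\lambda(v)(s-u)}\big)\M(v)\ud v\le\mu\tau\int_{\R^3}\jb v^2\lambda(v)\M(v)\ud v .
\]
The last integral is finite, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The obstacles that meet a given path}

Fix $s>0$ and $\gamma\in\Gamma_s$. Consider an obstacle that arrives at $X(s)+\eps n$ at time $s$ with velocity $w$. A time $\tau\ge0$ earlier, its position relative to the tagged particle was
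\[
\rho(\tau)=X(s)+\eps n-\tau w-X(s-\tau).
\]
Let $I(s,\gamma,w,n)=1$ if $|\rho(\tau)|\le\eps$ for some $\tau\in(0,s]$, and let $I(s,\gamma,w,n)=0$ otherwise.

\begin{lemma}\label{lem:geom}
For every $s>0$ and every $\gamma\in\Gamma_s$,
\[
\iint I(s,\gamma,w,n)\,[(V(s)-w)\cdot n]_+\M(w)\ud w\ud n\le\frac C\eps\int_0^\infty\jb{V(s)}\jb{V(s-\tau)}\one_{J_{s,\tau}}\min\Big(1,\frac\eps\tau\Big)^3\ud\tau .
\]
\end{lemma}

\begin{proof}
We may restrict to $(w,n)$ with $(V(s)-w)\cdot n>0$ and $w\neq v_0$. The curve $\rho$ is continuous and piecewise affine, with $\rho(0)=\eps n$ and $\dot\rho(\tau)=V(s-\tau)-w$.

Suppose that $|\rho(\tau_0)|\le\eps$ for some $\tau_0>0$. If there were no collision in $(s-\tau_0,s)$, we would have $\rho(\tau_0)\cdot n=\eps+\tau_0(V(s)-w)\cdot n>\eps$, which is impossible. So $J_{s,\tau}$ holds for all $\tau\ge\tau_0$. Since $\dot\rho(\tau)=v_0-w\ne0$ for $\tau>s$, the curve eventually leaves the ball $\{|y|\le2\eps\}$. After time $\tau_0$, it must therefore travel a length at least $\eps$ inside this ball. Hence
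\begin{equation}\label{eq:length}
I(s,\gamma,w,n)\le\frac1\eps\int_0^\infty\one_{J_{s,\tau}}\,|V(s-\tau)-w|\,\one_{\{|\rho(\tau)|\le2\eps\}}\ud\tau .
\end{equation}

Multiply \eqref{eq:length} by $[(V(s)-w)\cdot n]_+\M(w)$, and use
\[
[(V(s)-w)\cdot n]_+\,|V(s-\tau)-w|\le\jb{V(s)}\jb{V(s-\tau)}\jb w^2 .
\]
For fixed $\tau$ and $n$, the condition $|\rho(\tau)|\le2\eps$ says that $w$ lies in a ball of radius $2\eps/\tau$. The function $\jb w^2\M(w)$ is bounded and integrable, so its integral over any such ball is at most $C\min(1,\eps/\tau)^3$. Integrating first in $w$ and then in $n$ gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:error}}

A history has an interference exactly when $I(t_k,\gamma^{k-1},w_k,n_k)=1$ for some $k$. We apply \eqref{eq:jump} with $H=I$, then Lemma~\ref{lem:geom}, and then Lemma~\ref{lem:moment}:
\begin{align*}
\bP^t(\Int)&\le\bE\sum_{k:\,t_k<t}I(t_k,\gamma^{k-1},w_k,n_k)\\
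&\le\frac{C\mu}\eps\int_0^t\!\ud s\int_0^\infty\bE\big[\jb{V(s)}\jb{V(s-\tau)}\one_{J_{s,\tau}}\big]\min\Big(1,\frac\eps\tau\Big)^3\ud\tau\\
&\le\frac{C\mu^2t}\eps\int_0^\infty\tau\min\Big(1,\frac\eps\tau\Big)^3\ud\tau=\frac32\,C\mu^2\eps t .
\end{align*}
Finally, the reversed history $R\gamma$, started from the point $X(t)$, has the path $s\mapsto X(t-s)$ and the obstacle trajectories $s\mapsto Y_k(t-s)$. So $R$ exchanges $\Int$ and $\Rec$, and Lemma~\ref{lem:rev} gives $\bP^t(\Rec)=\bP^t(\Int)$. \qed

\section{Outlook on longer time scales}

At fixed $\mu$, the estimate \eqref{eq:main} justifies the Boltzmann equation for all times $t=o(\eps^{-1})$. Since its constant depends only on $\beta$, it also applies in the diffusive regime considered in \cite[Section~5]{NWL}, where $\mu$ is replaced by $\mu M_\eps$ and $t$ by $M_\eps\tau$, with $M_\eps\to\infty$. There the $L^1$ distance between $f_\eps$ and the solution of the rescaled Boltzmann equation is at most $CK\mu^2\eps M_\eps^3\tau$. If $M_\eps=o(\eps^{-1/3})$, this tends to zero for bounded $\tau$, however the annihilation probability depends on $\eps$.

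For $t$ of order $\eps^{-1}$ and beyond, \eqref{eq:main} gives no information. For the Lorentz gas, Lutsko and T\'oth \cite[Theorem~2]{LT} prove an invariance principle up to times $o(\eps^{-2}|\log\eps|^{-2})$, by following the trajectory through its recollisions. We do not address the corresponding question for the Rayleigh gas.

\end{document}
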